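\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\begin{document}

\begin{center}
{\Large\bf On LeVeque's central limit problem for arbitrary monotone approximation functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf ABSTRACT}
\begin{center}
\begin{minipage}{125mm}
Let $N(Q)$ be the number of $q\le Q$ with $\|q\alpha\|<\psi(q)$, where $\alpha$ is uniform on $[0,1)$, and let $\Psi=EN(Q)\to\infty$. LeVeque asked whether $N(Q)$ is asymptotically normal. Assuming only that $\psi$ is non-increasing, we give an explicit sum $B^2$ such that $(N-\Psi)/B$ is asymptotically standard normal if $B^2/\Psi\to\infty$, while $N-\Psi=O_P(\sqrt\Psi)$ if $B^2/\Psi$ stays bounded. When $q\psi(q)$ is a smoothly varying function of $\log q$, we find all the limit laws. Normality holds if and only if $\psi(q)=o(q^{-1}\log q)$. At this threshold the limit is an explicit non-normal infinitely divisible law, and above it the limit is stable with index $4/3$.
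\end{minipage}
\end{center}

\medskip\noindent{\bf Running Head:} LeVeque's problem

\section{Introduction and main results}

Let $\psi:\mathbb N\to(0,1/2]$ be a non-increasing function with $\sum_q\psi(q)=\infty$, and let $\alpha$ be uniformly distributed on $[0,1)$. With $\|\cdot\|$ the distance to the nearest integer, put
$$
N(Q)=\#\{1\le q\le Q:\ \|q\alpha\|<\psi(q)\},\qquad \Psi(Q)=EN(Q)=2\sum_{q\le Q}\psi(q).
$$
These assumptions are in force throughout. By Khintchine's theorem $N(Q)\to\infty$ a.s., and by Erd\H os (1959) and Schmidt (1960), $N(Q)/\Psi(Q)\to1$ a.s. LeVeque (1958, 1960) raised the question of a central limit theorem for $N(Q)$. The difficulty is that one very good approximation $q$ is followed by many multiples that are solutions too, and the sizes of these clusters have infinite variance. The model result is the following; see Philipp (1971), Samur (1991) and Fuchs (2003).

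\medskip\noindent{\bf Theorem A} {\it If $\psi(q)=c/q$ for large $q$, then
$(N(Q)-\Psi(Q))/\sqrt{\log Q\log\log Q}$ converges in distribution to a non-degenerate centered normal law.}

\medskip
Fuchs (2003) answered LeVeque's question for a class of functions $\psi(q)=f(\log q)/q$. The known results all put regularity conditions on $\psi$ beyond monotonicity (cf.\ the survey of Hauke (2025)), and we know of none that allows $q\psi(q)$ to be unbounded. This leaves two questions. What is the central limit theorem for a general monotone $\psi$? And where does it stop being true?

The answer to the first question is in terms of
\begin{equation}\label{B}
B^2(Q)=\frac{12}{\pi^2}\sum_{q\le Q}\psi(q)\,\log^+\frac{\Psi(Q)}{\max\{1,\,q^2\psi^2(q)\}} .
\end{equation}

\begin{thm}\label{t1}
Let $Q\to\infty$ along any sequence of integers.
\begin{itemize}
\item[{\rm(a)}] If $B^2(Q)/\Psi(Q)\to\infty$, then $(N(Q)-\Psi(Q))/B(Q)\to_d{\cal N}(0,1)$.
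\item[{\rm(b)}] If $B^2(Q)=O(\Psi(Q))$, then $N(Q)-\Psi(Q)=O_P(\sqrt{\Psi(Q)})$.
\end{itemize}
\end{thm}

Thus, for every monotone $\psi$, the family $(N-\Psi)/\sqrt\Psi$ is tight if and only if $B^2/\Psi$ is bounded, and fluctuations of larger order are always Gaussian.

\begin{cor}\label{c1}
If $q\psi(q)=o(\sqrt{\Psi(q)})$, then $(N(Q)-\Psi(Q))/B(Q)\to_d{\cal N}(0,1)$ as $Q\to\infty$. If $\log^+(q\psi(q))=o(\log\Psi(q))$, in particular if $q\psi(q)$ is bounded, then
$$
\frac{N(Q)-\Psi(Q)}{\sqrt{\Psi(Q)\log\Psi(Q)}}\ \to_d\ {\cal N}(0,6/\pi^2).
$$
\end{cor}

{\bf Remark 1.} The logarithm in (\ref B) is a truncated second moment of the cluster size. Only the sizes between $\max\{1,q\psi(q)\}$ and $\sqrt{\Psi(Q)}$ contribute to it. Larger clusters are too rare. Smaller ones are frequent, but their fluctuations cancel (Proposition \ref{p1}). This cancellation is not visible when $q\psi(q)$ is bounded.

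\medskip
For the second question we assume that, for large $q$,
\begin{equation}\label{reg}
\psi(q)=\frac{f(\log q)}{q},\qquad \frac{tf'(t)}{f(t)}\to\beta>-1,\qquad f^{(k)}(t)=O(t^{-k}f(t))\quad(k\ge1),
\end{equation}
where $f$ is positive and smooth, and $t\to\infty$. For a function $\Gamma(t,y,z)$ with $|\Gamma|\le Cy^{-3/4}$, let $Z(\Gamma)$ be the infinitely divisible random variable given by
$$
\log Ee^{i\tau Z(\Gamma)}=\frac{12}{\pi^2}\int_0^1\!\!\int_0^\infty\!\!\int_0^1\big(e^{i\tau\Gamma}-1-i\tau\Gamma\big)\,dz\,dy\,dt .
$$
Let $V=-Y_1-\frac2\pi K_1$, where $Y_\nu$ and $K_\nu$ are the usual Bessel functions, and put
\begin{gather*}
\Gamma_\lambda(t,y,z)=\sqrt{\frac{\lambda t}{y}}\,\sum_{m\ge1}\frac{V(4\pi m\sqrt{\lambda ty})}{m}\qquad(0<\lambda<\infty),\\
\Gamma_\infty(t,y,z)=t^{\beta/4}y^{-3/4}\Phi(z),\qquad
\Phi(z)=\frac1{\sqrt2\,\pi}\sum_{m\ge1}\frac{\sin(2\pi mz+\pi/4)}{m^{3/2}} .
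\end{gather*}

\begin{thm}\label{t2}
Assume {\rm(\ref{reg})}, write $L=\log Q$, and let $Q\to\infty$ along a sequence for which $f(L)/L\to\lambda\in[0,\infty]$.
\begin{itemize}
\item[{\rm(a)}] If $\lambda=0$, then $(N(Q)-\Psi(Q))/B(Q)\to_d{\cal N}(0,1)$.
\item[{\rm(b)}] If $0<\lambda<\infty$, then $(N(Q)-\Psi(Q))/L\to_d Z(\Gamma_\lambda)$.
\item[{\rm(c)}] If $\lambda=\infty$, then $(N(Q)-\Psi(Q))/(f(L)^{1/4}L^{3/4})\to_d Z(\Gamma_\infty)$. This is the centered stable law of index $4/3$ whose L\'evy measure gives $\pm(x,\infty)$ the mass
$$
\frac{36}{\pi^2(\beta+3)}\,x^{-4/3}\int_0^1\big(\Phi^\pm(z)\big)^{4/3}dz,\qquad x>0 .
$$
\end{itemize}
\end{thm}

\begin{cor}\label{c2}
Under {\rm(\ref{reg})}, $N(Q)$ is asymptotically standard normal for some choice of centering and norming constants if and only if $\psi(q)=o(q^{-1}\log q)$.
\end{cor}

{\bf Remark 2.} Take $\psi(q)=c\,q^{-1}(\log q)^\beta$ for large $q$. If $|\beta|<1$, the limit is normal and
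$$
B^2(Q)\sim\frac6{\pi^2}\,(1-|\beta|)\,\Psi(Q)\log\log Q .
$$
If $\beta=1$, the limit is $Z(\Gamma_c)$, with norming $\log Q$. If $\beta>1$, the limit is $4/3$-stable, with norming of order $(\log Q)^{(\beta+3)/4}$.

\medskip
{\bf Remark 3.} In the case (b) of Theorem \ref{t1} we identify the limit law only under (\ref{reg}). In particular, we make no claim about the limit law for $\psi(q)=q^{-\gamma}$, $0<\gamma<1$.

\medskip
Section 2 derives the theorems from three propositions, which are proved in Sections 3, 4 and 5. We write $a\ll b$ for $a=O(b)$. The implied constants do not depend on $Q$.

\medskip
We end this section with the sources of the methods and some related work. The papers of LeVeque, Philipp, Samur and Fuchs rest on the metric theory of continued fractions. For systems of linear forms the clusters have finite variance, and central limit theorems are due to Dolgopyat, Fayad and Vinogradov (2017) and Bj\"orklund and Gorodnik (2019); see Bj\"orklund, Fregoli and Gorodnik (2026) for multiplicative approximation. The first of these papers replaces $\alpha$ by a nearby random lattice with a density. Proposition \ref{p2} is a version of that step in which the lattice has exactly the Haar distribution. Obtaining a non-normal limit from a Poisson process of resonant Fourier modes is the method of Kesten (1960) and Dolgopyat and Fayad (2020) for the discrepancy of rotations. The functions $V$ and $\Phi$ come from Vorono\"\i's formula in the divisor problem (cf.\ Heath-Brown (1992)). Lemma \ref{l3} is a martingale approximation in the manner of Gordin (1969).

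\section{Proofs of the main results}

We extend $\psi$ to a non-increasing function on $(0,\infty)$. For Theorem \ref{t1} we put $\psi(x)=\psi(\lceil x\rceil)$. For (b) and (c) of Theorem \ref{t2} we do this up to a large integer, and put $\psi(x)=f(\log x)/x$ beyond it. From now on $\Psi=\Psi(Q)=2\int_0^Q\psi$. This changes nothing in the first case, and changes $\Psi$ by $O(1)$ in the second. Let
$$
R_Q=\{(x,y):|x|\le Q,\ |y|<\psi(|x|)\},\qquad \HH=\{(x,y):x>0\}.
$$
Then $N(Q)$ is the number of points of the lattice $\Lambda_\alpha=\{(q,q\alpha-p):p,q\in\mathbb Z\}$ in $R_Q\cap\HH$. Let $\Lambda$ be a unimodular lattice in $\R^2$ chosen from the Haar probability measure, and put
$$
D(Q)=\#(\Lambda\cap R_Q\cap\HH)-\Psi(Q).
$$

For $v=(x,y)$ off the axes, write
$$
\theta=|xy|,\qquad s=\tfrac12\log|x/y|,\qquad r=\sup\{t:tv\in R_Q\}.
$$
In each quadrant $dv=d\theta\,ds$. The product $F=r^2\theta$ depends on $s$ only, and $R_Q=\{\theta<F(s)\}$ up to a null set. As $s$ increases, the boundary point $\sqrt{F(s)}\,(e^s,e^{-s})$ moves weakly to the right and weakly down. Hence
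\begin{equation}\label{F}
|\log F(s)-\log F(s')|\le2|s-s'|,\qquad F(s)\le\min\{\Psi,e^{2s},Q^2e^{-2s}\}.
\end{equation}
Also
\begin{equation}\label{tail}
2\int F(s)\,ds=\Psi,\qquad |\{v\in\HH:r>t\}|=\Psi/t^2 .
\end{equation}

Three lemmas are needed. For $g\in L^1(\HH)$, let $\cP g$ be the sum of $g(v)$ over the primitive $v\in\Lambda\cap\HH$, and let $\cS g=\cP g-E\cP g$. The first lemma combines Siegel's (1945) mean value theorem with Theorem 1 of Kelmer and Yu (2021) for $n=1$; see also Athreya and Margulis (2009). The variance bound is given there for bounded, compactly supported functions, and extends by density.

\begin{lem}\label{l1}
For $g\in L^1(\HH)$ we have $E\sum_{v\in\Lambda\cap\HH}g(v)=\int g$ and $E\cP g=\zeta(2)^{-1}\int g$. If also $g\in L^2(\HH)$, then $E|\cS g|^2\ll\|g\|_2^2$.
\end{lem}

Consequently $\cS$ extends to a linear map on $L^1+L^2$, and
\begin{equation}\label{star}
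E|\cS g|\ll\|g\|_*:=\inf\{\|g_1\|_1+\|g_2\|_2:\ g=g_1+g_2\}.
\end{equation}

Call a lattice basis $(x',y'),(x,y)$ {\it reduced} if $0<x'<x$, $yy'<0$ and $|y|<|y'|$. Then $x|y'|+x'|y|=1$. We use the classical description of continued fractions by relative minima. Almost surely, the reduced bases of $\Lambda$ are the consecutive pairs of a sequence $v_k=(x_k,y_k)$, $k\in\mathbb Z$, where $x_k$ increases from $0$ to $\infty$ and
$$
v_{k+1}=a_{k+1}v_k+v_{k-1},\qquad a_{k+1}=\lfloor|y_{k-1}/y_k|\rfloor .
$$
By Legendre's criterion, every primitive $v\in\Lambda\cap\HH$ with $\theta<1/2$ is one of the $v_k$. With $\theta_k=x_k|y_k|$ we have
\begin{equation}\label{cf}
x_{k+2}\ge2x_k,\qquad \frac1{\theta_k}=\Big|\frac{y_{k-1}}{y_k}\Big|+\frac{x_{k-1}}{x_k}\in(a_{k+1},a_{k+1}+2).
\end{equation}
Given $X>0$, number the sequence so that $x_{-1}<X\le x_0$. Put $\omega=|y_0/y_{-1}|$ and $\cF_k=\sigma(x_{-1},x_0,{\rm sgn}\,y_0,a_1,\dots,a_k)$ for $k\ge0$.

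\begin{lem}\label{l2}
\begin{itemize}
\item[{\rm(a)}] For each sign of $y_0$, the triple $(x_{-1},x_0,\omega)$ has density $\zeta(2)^{-1}(x+\omega x')^{-2}$ on $\{0<x'<X\le x,\ 0<\omega<1\}$.
\item[{\rm(b)}] Given $\cF_k$, $\theta_k$ is uniform on $(0,x_k/(x_k+x_{k-1}))$, which contains $(0,1/2)$.
\item[{\rm(c)}] Given $\cF_{k+n}$, $n\ge1$, any two possible values $\theta,\theta'$ of $\theta_k$ satisfy $\theta'\le2\theta$ and $|\theta'-\theta|\ll2^{-n}\theta^2$.
\end{itemize}
\end{lem}

{\it Proof.} The reduced bases with $x'<X\le x$ form a fundamental domain, on which Haar measure is proportional to $x^{-1}dx\,dy\,dx'$. Since $|y|=\omega/(x+\omega x')$, the density is proportional to $(x+\omega x')^{-2}$. The total mass of this function is $2\int_1^\infty x^{-1}\log(1+1/x)\,dx=\zeta(2)$, which proves (a).

Given $\cF_0$, the variable $y_0$ is uniform, and changing it shears the lattice by $(x,y)\mapsto(x,y+tx)$. Prescribing $a_1,\dots,a_k$ restricts $t$ to exactly those values for which $v_{k-1},v_k$ is reduced with the prescribed sign, as one sees by running the recursion backwards. So $|y_k|$ is uniform on $(0,1/(x_k+x_{k-1}))$, which is (b).

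Given $\cF_{k+n}$, the parameter $t$ lies in an interval of length at most $x_{k+n}^{-2}$. Hence $\theta_k$ lies in one of length at most $x_k^2/x_{k+n}^2\ll2^{-n}a_{k+1}^{-2}$. Together with (\ref{cf}) this gives (c). \hfill$\Box$

\begin{lem}\label{l3}
Let $\xi_0,\xi_1,\dots$ be finitely many square integrable functions of $\Lambda$, and let $e_n^2=\sum_kE|\xi_k-E(\xi_k|\cF_{k+n})|^2$. Then, for $m\ge0$,
$$
\Big\|\sum_k\big(\xi_k-E(\xi_k|\cF_{k+m})\big)\Big\|_2\le\sum_{n\ge m}e_n .
$$
\end{lem}

{\it Proof.} For fixed $n$, the differences $E(\xi_k|\cF_{k+n+1})-E(\xi_k|\cF_{k+n})$ are orthogonal, so their sum over $k$ has norm at most $e_n$. The $\cF_k$ together determine $\Lambda$. Now sum over $n\ge m$. \hfill$\Box$

\medskip
For a function $g$ on $\HH$ that is even in $y$ and vanishes for $\theta\ge1/2$, put
$$
\bar g(x)=2\int_0^{1/2}g(x,\theta/x)\,d\theta,\qquad g^\circ(v)=\bar g(x)\,I(\theta<1/2).
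$$
By Lemma \ref{l2}(b),
\begin{equation}\label{circ}
\int g^\circ=\int g,\qquad E(g(v_k)|\cF_k)=E(g^\circ(v_k)|\cF_k).
\end{equation}

\medskip
{\bf Proof of Theorem \ref{t1}.} Fix a smooth $w\ge0$, supported in $(-1,1)$, with $\sum_{j\in\mathbb Z}w(s-j)=1$. Put $F_j=F(j)$ and $\chi_j(v)=w(s-j)I(v\in R_Q)$. Then $D(Q)=\sum_jD_j$ in $L^1$, where
$$
D_j=\sum_{v\in\Lambda\cap\HH}\chi_j(v)-\int_\HH\chi_j .
$$
For an even function $\kappa$ write $\hat\kappa(u)=\int\kappa(u')\cos(2\pi\det(u,u'))\,du'$. Finally, let
$$
H_j(v)=\sum_{m\ge1}\hat\chi_j(mv),\qquad c(v)=r\,I\big(\max\{2,F(s)\}<r\le\sqrt\Psi\big).
$$

\begin{prop}\label{p1}
The series $H_j$ converges in $L^2$ outside every neighborhood of the origin, and $H_j\in L^1+L^2$. Moreover,
$$
D_j=\cS H_j,\qquad E|D_j|\ll F_j^{1/4},\qquad E|D(Q)-\cS c|\ll\sqrt\Psi .
$$
\end{prop}

\begin{prop}\label{p2}
Let $X=\min\{Q,\lceil\Psi(Q)\rceil^{16}\}$. For each $Q$ one can define $\alpha$ and $\Lambda$ on one probability space so that, for every $\ep>0$, as $Q\to\infty$,
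$$
N(Q)-\Psi(Q)-D(Q)=O_P\big(\Psi(Q)^{\ep}\,\Psi(X)^{1/3}\big).
$$
\end{prop}

These two propositions give
\begin{equation}\label{red}
N(Q)-\Psi=\cS c+O_P(\sqrt\Psi).
\end{equation}

We first compute $\int c^2$. With $\Theta(u)=\log^+(\Psi/\max\{4,u^2\})$, integration in $\theta$ gives $\int c^2=2\int F\,\Theta(F)\,ds$. For $u>0$, the set $\{F>u\}$ is a union of bounded intervals at whose ends $F=u$. The continuous non-decreasing map $s\mapsto t=s+\frac12\log F(s)$ takes each of them onto an interval of the same length. Also $F(s)=e^t\psi(e^t)$ for all but countably many $t$. So $F(s)$ on $\R$ and $e^t\psi(e^t)$ on $(-\infty,\log Q]$ are equimeasurable, and
\begin{equation}\label{var}
\frac1{\zeta(2)}\int c^2=\frac{12}{\pi^2}\int_0^Q\psi(x)\,\Theta(x\psi(x))\,dx=B^2+O(\Psi).
\end{equation}
Part (b) follows from (\ref{red}), (\ref{var}) and Lemma \ref{l1}.

Now assume $B^2/\Psi\to\infty$, and use Lemma \ref{l2} with $X=1/\Psi$. On $\{x<1/\Psi\}$ the integrals of $c$ and $c^2$ are at most 1, so we may redefine $c$ to be zero there. Where $c>0$ we have $\theta=F/r^2<1/r<1/2$ and $x\le Q$. Hence $\cP c=\sum_{k\ge0}c(v_k)$, and the number of non-zero terms has a non-random bound. By the Cauchy--Schwarz inequality in $\theta$, and (\ref{tail}),
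\begin{equation}\label{c0}
\|c^\circ\|_2^2=\int\bar c(x)^2\,\frac{dx}x\ll\int\theta^{1/2}c^2\,dv\le\int_{r>2}r^{3/2}\,dv\ll\Psi .
\end{equation}
Put $\xi_k=c(v_k)-c^\circ(v_k)$. By (\ref{circ}), (\ref{c0}) and Lemma \ref{l1},
\begin{equation}\label{xi}
E(\xi_k|\cF_k)=0,\qquad \cS c=\sum_{k\ge0}\xi_k+\cS c^\circ=\sum_{k\ge0}\xi_k+O_P(\sqrt\Psi).
\end{equation}

We claim that, in the notation of Lemma \ref{l3},
\begin{equation}\label{en}
e_n^2\ll2^{-n}\Psi,\qquad n\ge1 .
\end{equation}
For fixed $x$, consider the oscillation of $c$ or $c^\circ$ between $\theta$ and the values $\theta'$ allowed by Lemma \ref{l2}(c). By Lemma \ref{l1}, it suffices to bound the integral over $\{\theta<1\}$ of the square of this oscillation. For $c^\circ$ only the jump at $\theta=1/2$ matters, and (\ref{c0}) gives the bound $O(2^{-n}\Psi)$.

Consider $c$. For fixed $x$, the function $r$ is non-increasing in $\theta$ and $r\theta$ is non-decreasing, because $(rx,r|y|)$ runs along the boundary of $R_Q$. The condition $r>F$ is the same as $r\theta<1$. So $\{c>0\}$ is an interval of $\theta$, and $\log r$ is a 1-Lipschitz function of $\log\theta$. There are two cases.
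\begin{itemize}
\item If $\theta$ and $\theta'$ both lie in this interval, then $c$ changes by $O(2^{-n}\theta r)=O(2^{-n})$. By (\ref{tail}), this contributes $O(4^{-n}\Psi)$.
\item If exactly one of them lies in it, then $\theta$ is within $O(2^{-n}\theta_*^2)$ of an endpoint $\theta_*$, and $c$ changes by $O(r_*)$, where $r_*\ge2$ is the value of $r$ at $\theta_*$. We have $\theta_*r_*\le\min\{1,x\psi(x)\}$. So this contributes
$$
\ll2^{-n}\int_0^Q(\theta_*r_*)^2\,\frac{dx}x\le2^{-n}\int_0^Q\psi(x)\,dx .
$$
\end{itemize}
This proves (\ref{en}).

The variables $d_k=E(\xi_k|\cF_{k+1})$ are martingale differences with $|d_k|\le\sqrt\Psi=o(B)$. By (\ref{xi}), (\ref{en}) and Lemma \ref{l3},
$$
\cS c=\sum_kd_k+O_P(\sqrt\Psi).
$$
By (\ref{c0}) and (\ref{en}), $E\sum_k(d_k-c(v_k))^2\ll\Psi$. The sum $\sum_kc(v_k)^2=\cP(c^2)$ has mean $B^2+O(\Psi)$, and its variance is $\ll\int c^4\le\Psi\int c^2=o(B^4)$. Therefore $B^{-2}\sum_kd_k^2\to_P1$.

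A martingale difference array that is bounded by constants tending to zero, and whose sums of squares tend to 1 in probability, has asymptotically standard normal sums (McLeish (1974), Theorem 2.3). So $B^{-1}\sum_kd_k\to_d{\cal N}(0,1)$, and (a) follows from (\ref{red}). \hfill$\Box$

\medskip
{\bf Proof of Corollary \ref{c1}.} Since $\Psi$ increases to infinity, the first hypothesis makes the logarithm in (\ref B) tend to infinity, uniformly in $q\le Q$. The second makes it equal to $(1+o(1))\log\Psi(Q)$, uniformly in $q\le Q$. Now apply Theorem \ref{t1}(a). \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{t2}.} The function $f$ is regularly varying with index $\beta>-1$. So $\Psi\asymp Lf(L)$, and the range $\sqrt Q\le q\le Q$ carries a fixed proportion of $\Psi$. If $\lambda=0$, the logarithm in (\ref B) tends to infinity uniformly on this range, and (a) follows from Theorem \ref{t1}.

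Let $\lambda>0$. Then $\beta\ge1$, and $\beta=1$ if $\lambda<\infty$. Put $\Gamma=\Gamma_\lambda$, and let $A=L$ in the case (b) and $A=f(L)^{1/4}L^{3/4}$ in the case (c). In both cases $A\asymp f(L)^{1/4}L^{3/4}\gg L$. Since $\Psi(Q)=L^{O(1)}$, the factor $\Psi(X)$ in Proposition \ref{p2} is $(\log L)^{O(1)}$. So it suffices to prove $D(Q)/A\to_dZ(\Gamma)$.

For large arguments define $F^*$ by $F^*(t-\frac12\log f(t))=f(t)$. By (\ref{reg}), $F^*(s)\sim f(s)$, and every derivative of $F^*$ is $o(F^*)$. Put $s_Q=L-\frac12\log f(L)$. Then $F=F^*$ between a fixed point and $s_Q$, and $F(s)=f(L)e^{-2(s-s_Q)}$ for $s>s_Q$. In particular $F\ll f(L)$ everywhere. Let $J=\{j:\sqrt L\le j\le s_Q-2\}$. By (\ref F),
$$
\sum_{j\notin J}F_j^{1/4}\ll L^{1/2}f(L)^{1/4}=o(A).
$$
Hence Proposition \ref{p1} gives
$$
D(Q)/A=\cS h+o_P(1),\qquad h=A^{-1}\sum_{j\in J}H_j .
$$
For $0<\ep<1/2$ define
\begin{gather*}
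U_\ep=\{v\in\HH:\ \ep\le s/L\le1-\ep,\ \ \ep\le L\theta\le1/\ep\},\\
z(v)=2\sqrt\theta\min_{|s'-s|\le3}\sqrt{F^*(s')}\,\cosh(s'-s).
\end{gather*}

\begin{prop}\label{p3}
We have $|h(v)|\ll(L\theta)^{-3/4}\exp(-{\rm dist}(s,[0,L]))$ on $\HH$. For fixed $\ep$, we have $h(v)=\Gamma(s/L,L\theta,z(v))+o(1)$, uniformly on $U_\ep$.
\end{prop}

In particular $|\Gamma|\ll y^{-3/4}$. Use the $L^1$ norm where $L\theta\le1$ and the $L^2$ norm where $L\theta>1$. For large $Q$ this gives $\|hI_{U_\ep^c}\|_*\ll\ep^{1/4}$, with a constant independent of $\ep$. The area of $U_\ep$ is bounded in $Q$. Put
$$
h_\ep=\Gamma(s/L,L\theta,z)\,I_{U_\ep},\qquad \Gamma^{\ep}=\Gamma\, I(\ep\le t\le1-\ep,\ \ep\le y\le1/\ep).
$$
By (\ref{star}), $\limsup_QE|\cS h-\cS h_\ep|\ll\ep^{1/4}$. Also $Z(\Gamma^\ep)\to_dZ(\Gamma)$ as $\ep\to0$. It remains to show that $\cS h_\ep\to_dZ(\Gamma^\ep)$ for fixed $\ep$.

Fix $\tau\in\R$ and put $g=e^{i\tau h_\ep}-1$. Constants may now depend on $\ep$ and $\tau$. In the case (b), $\Gamma$ does not depend on $z$. In the case (c) and for fixed $s$, $z$ is $\sqrt{L\theta}$ times a factor that tends to infinity uniformly on $U_\ep$. So $z$ becomes equidistributed modulo 1 when we integrate in $\theta$. As $\HH$ consists of two quadrants, in both cases
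$$
\frac1{\zeta(2)}\int(g-i\tau h_\ep)\,dv\ \to\ \log Ee^{i\tau Z(\Gamma^\ep)} .
$$
Use Lemma \ref{l2} with $X=1$. For large $Q$, the set $U_\ep$ lies in $\{1\le x\le Q,\ \theta<1/2\}$. By (\ref{cf}), only the $v_k$ with $0\le k<k^*=\lceil3L\rceil+2$ can belong to it. We therefore have to prove that
\begin{equation}\label{prod}
E\prod_{0\le k<k^*}(1+g(v_k))-\exp\Big(\frac1{\zeta(2)}\int g\Big)\to0 .
\end{equation}

Let $n=\lceil\log^2L\rceil$, and put
$$
g_k=E(g(v_k)|\cF_{k+n}),\qquad p_k=E(g(v_k)|\cF_k),\qquad I_k=I(a_{k+1}\ge\ep L/2).
$$
By (\ref{cf}) and Lemma \ref{l2}(b), both $|g(v_k)|$ and $|g_k|$ are at most $2I_k$, and $E(I_k|\cF_k)\ll1/L$. Hence $|p_k|\ll1/L$.

For fixed $x$, the set $U_\ep$ is an interval of $\theta$. On it, $s/L$, $L\theta$ and $z$ are Lipschitz in $\theta$ with constant $L^{O(1)}$. The function $\Gamma$ is continuous, and periodic in $z$. So Lemma \ref{l2}(c) gives
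$$
\sum_kE|g(v_k)-g_k|\ll o(1)\sum_kEI_k+L2^{-n}\to0 .
$$
Since $|1+g(v_k)|=1$ and $|1+g_k|\le1$, we may replace $g(v_k)$ by $g_k$ in (\ref{prod}).

The products $\Pi_k=\prod_{0\le i<k}(1+g_i)e^{-p_i}$, $k\le k^*$, are uniformly bounded; we put $\Pi_k=1$ for $k\le0$. They satisfy
\begin{align*}
\Pi_{k+1}-\Pi_k&=\Pi_k(g_k-p_k)+O(I_k/L+L^{-2}),\\
|\Pi_k-\Pi_{k-n}|&\ll\sum_{\max\{0,k-n\}\le i<k}(I_i+1/L).
\end{align*}
Both $\Pi_{k-n}$ and the last sum are $\cF_k$-measurable. Moreover, $E(g_k-p_k|\cF_k)=0$ and $E(|g_k-p_k|\,|\,\cF_k)\ll1/L$. Therefore $|E(\Pi_{k+1}-\Pi_k)|\ll n/L^2$, and $E\Pi_{k^*}\to1$.

Finally, $\bar g$ is $O(1/L)$ and is supported in $[1,Q]$. By Lemma \ref{l1}, $\sum_kg^\circ(v_k)=\cP g^\circ$ has mean $\zeta(2)^{-1}\int g$ and variance $O(1/L)$. Apply Lemma \ref{l3} with $m=0$ to $\xi_k=g^\circ(v_k)$, for which $e_l^2\ll2^{-l}/L$ for all $l\ge0$. With (\ref{circ}) this gives
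$$
\sum_kp_k-\frac1{\zeta(2)}\int g\ \to_P\ 0 .
$$
These quantities are bounded and $E\Pi_{k^*}\to1$, so (\ref{prod}) follows. The L\'evy measure in (c) is obtained by integrating first in $y$ and then in $t$. \hfill$\Box$

\medskip
{\bf Proof of Corollary \ref{c2}.} Sufficiency is Theorem \ref{t2}(a). If $f(L)/L\not\to0$, then (b) or (c) of Theorem \ref{t2} applies along a subsequence. The limit has a non-zero L\'evy measure. In the case (b) this is because
$$
\Gamma_\lambda=(\lambda t)^{1/4}y^{-3/4}\big(\Phi(2\sqrt{\lambda ty})+o(1)\big)\qquad\mbox{as }y\to\infty .
$$
So the limit is neither normal nor degenerate, and the convergence of types theorem excludes asymptotic normality. \hfill$\Box$

\section{Proof of Proposition \ref{p1}}

Let $\gamma_j={\rm diag}(e^j,e^{-j})$ and $\varphi_j(\sigma)=F(j+\sigma)/F_j$. Put
$$
\kappa_j(u)=\chi_j(\sqrt{F_j}\,\gamma_ju)=w(s(u))\,I\big(\theta(u)<\varphi_j(s(u))\big)\quad\mbox{a.e.}
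$$
By (\ref F), the $\kappa_j$ are even functions with values in $[0,1]$, supported in a fixed disc. Their total variations are bounded by an absolute constant. Indeed, $\kappa_j$ jumps only along four monotone arcs in that disc, and $|\nabla w(s(u))|\ll1/|u|$. For any function $\kappa$ with these properties, write $H\kappa(u)=\sum_{m\ge1}\hat\kappa(mu)$. Then
\begin{equation}\label{scale}
\hat\chi_j(v)=F_j\,\hat\kappa_j(u),\qquad H_j(v)=F_j\,H\kappa_j(u),\qquad u=\sqrt{F_j}\,\gamma_j^{-1}v .
\end{equation}
We claim that, for all $\rho>0$, for a.e.\ $u$, and for some absolute constant $c_0>0$,
\begin{gather}
\int_{|u|>\rho}|H\kappa|^2\ll\frac1\rho,\qquad |H\kappa(u)|\ll\frac1{|u|},\label{H1}\\
H\kappa(u)=\int_0^\infty\kappa(tu)\,dt-\frac12\int\kappa\qquad\mbox{if }|u|<c_0 .\label{H2}
\end{gather}

We have $\|\kappa(\cdot+a)-\kappa\|_2^2\le\|\kappa(\cdot+a)-\kappa\|_1\ll|a|$. Averaging over $|a|\le1/\rho$ and using Plancherel's theorem, we get $\int_{|u|>\rho}|\hat\kappa|^2\ll1/\rho$. So the $m$th term of $H\kappa$ has norm $O(m^{-3/2}\rho^{-1/2})$ in $L^2(|u|>\rho)$. This gives the convergence of the series and the first bound in (\ref{H1}).

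Suppose next that $\kappa$ is smooth. Choose $u'\perp u$ with $\det(u,u')=1$, and put $\ell(k)=\int\kappa(ku'+tu)\,dt$. Poisson summation on the line gives
$$
2H\kappa(u)=\sum_{k\in\mathbb Z}\ell(k)-\int\ell,\qquad \int\ell=\int\kappa .
$$
The modulus of the difference is at most $\int|\ell'|\le|u|^{-1}\int|\nabla\kappa|$. For small $|u|$, only $k=0$ contributes to the sum. This proves the second bound in (\ref{H1}), and (\ref{H2}).

For general $\kappa$, convolve with a radial mollifier. The mollifications $\kappa^\delta$ have the same properties, uniformly in $\delta$. We have $H\kappa^\delta\to H\kappa$ in $L^2(|u|>\rho)$ for every $\rho$, by dominated convergence in $m$. Also
$$
\int_{|u|<1}\int_0^\infty|\kappa^\delta-\kappa|(tu)\,dt\,du\le\int\frac{|\kappa^\delta-\kappa|(u)}{|u|}\,du\to0 .
$$
So (\ref{H1}) and (\ref{H2}) pass to the limit. Since $1/|u|$ is integrable near the origin, we also get $\|H\kappa^\delta-H\kappa\|_*\to0$.

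A unimodular planar lattice is its own dual for the pairing $\det$. So for smooth, even, compactly supported $\chi$, Poisson summation gives, a.s.,
$$
\sum_{v\in\Lambda\cap\HH}\chi(v)-\int_\HH\chi=\cP(H\chi)-\tfrac12\chi(0).
$$
The left side has mean zero, so it equals $\cS(H\chi)$. Apply this to the mollifications of $\chi_j$ and pass to the limit, using Lemma \ref{l1} and (\ref{star}). We obtain $D_j=\cS H_j$.

If $F_j<1$, then $E|D_j|\le2\int_\HH\chi_j\ll F_j\le F_j^{1/4}$. If $F_j\ge1$, split $H_j$ at $|u|=\sqrt{F_j}$, and note that $dv=du/F_j$. By (\ref{scale}) and (\ref{H1}), the outer part has $L^2$ norm $O(F_j^{1/4})$. By (\ref{H1}) and the Cauchy--Schwarz inequality on dyadic annuli, the inner part has $L^1$ norm
$$
\ll1+\sum_{1\le2^i\le\sqrt{F_j}}2^{i/2}\ll F_j^{1/4}.
$$
Hence $E|D_j|\ll F_j^{1/4}$ in both cases.

For the last assertion put $c_1=r\,I(r>\max\{2,F\})$. By (\ref{tail}), $\|c_1-c\|_1\le2\sqrt\Psi$, so it suffices to treat $c_1$. Counting the multiples of each primitive vector shows that also $D_j=\cS(w(s-j)\lfloor r\rfloor)$. We use this form when $F_j<1$, and the dual form when $F_j\ge1$, which happens for finitely many $j$. Thus $D(Q)-\cS c_1=\cS(\sum_jg_j)$, where
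$$
g_j=\begin{cases}w(s-j)(\lfloor r\rfloor-c_1)&\mbox{if }F_j<1,\\ H_j-w(s-j)c_1&\mbox{if }F_j\ge1.\end{cases}
$$
We show that $\|\sum_jg_j\|_2\ll\sqrt\Psi$.

If $F_j<1$, then $F<e^2$ on the support of $g_j$, so $|g_j|\ll w(s-j)I(r\ge1)$. By (\ref{tail}), the sum of these terms has $L^2$ norm $O(\sqrt\Psi)$.

If $F_j\ge1$, write $g_j(v)=F_jG_j(u)$, with $u$ as in (\ref{scale}). We have
$$
w(s-j)\,r=F_j\int_0^\infty\kappa_j(tu)\,dt .
$$
Where $w(s-j)\ne0$, we have $r\asymp F_j/|u|$ and $\max\{2,F\}\asymp F_j$. So there the indicator in $c_1$ equals 1 when $|u|$ is below one absolute constant, and 0 when $|u|$ is above another. By (\ref{H2}), the singularity of $H\kappa_j$ at the origin cancels. Together with (\ref{H1}) this gives
$$
|G_j|\ll1,\qquad \int_{|u|>\rho}G_j^2\ll1/\rho\quad(\rho\ge1).
$$
The set $\{|s(u)|\ge n\}$ consists of sectors of total angle $O(e^{-2n})$, and $s(u)=s(v)-j$. Taking $\rho=e^{2n/3}$, we get
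$$
\int_{|s-j|\ge n}g_j^2\,dv\ll F_j(\rho^2e^{-2n}+1/\rho)\ll F_je^{-2n/3}.
$$
For each $n$, every point lies in at most two of the sets $\{n\le|s-j|<n+1\}$. Also $\sum_jF_j\ll\Psi$ by (\ref F) and (\ref{tail}). Therefore
$$
\Big\|\sum_{F_j\ge1}g_j\Big\|_2\ll\sum_{n\ge0}\Big(e^{-2n/3}\sum_jF_j\Big)^{1/2}\ll\sqrt\Psi .
$$
An application of (\ref{star}) finishes the proof. \hfill$\Box$

\section{Proof of Proposition \ref{p2}}

Note that $X\to\infty$, so we may assume $\Psi(X)\ge1$. We first show that the range $x\le X$ is negligible in both models:
\begin{equation}\label{init}
E|D(X)|+E|N(X)-\Psi(X)|\ll_\ep X^\ep\,\Psi(X)^{1/3}.
\end{equation}
Proposition \ref{p1} and (\ref F), with $X$ in place of $Q$, give $E|D(X)|\ll\Psi(X)^{1/4}\log X$.

For the second term let $n=1+\lceil\Psi(X)^{1/3}\rceil$. If $\psi(q)\ge1/X$, let $\psi_0(q)$ be the largest integer power of $1-1/n$ not exceeding $\psi(q)$. Otherwise let $\psi_0(q)=0$. Then $\psi_0$ has $O(n\log X)$ intervals of constancy in $[1,X]$, and $\delta_q=\psi(q)-\psi_0(q)$ satisfies $\sum_{q\le X}\delta_q\ll\Psi(X)^{2/3}$.

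On each of these intervals, by the Erd\H os--Tur\'an inequality, the number of $q$ with $\|q\alpha\|<\psi_0(q)$ differs from its mean by
$$
O\Big(1+\sum_{m\le X}m^{-1}\min\{X,\|m\alpha\|^{-1}\}\Big).
$$
This has expectation $O(\log^2X)$. So the intervals contribute $O(n\log^3X)$ in all.

It remains to count the $q\le X$ with $\psi_0(q)\le\|q\alpha\|<\psi(q)$. The indicator of this event is a function of $q\alpha$ whose Fourier coefficients satisfy $|b_q(m)|\ll\min\{\delta_q,1/|m|\}$. With $d=\gcd(q,q')$, the covariance of two of the indicators is
$$
\sum_{k\ne0}b_q(kq'/d)\,b_{q'}(kq/d)\ll d\sqrt{\delta_q\delta_{q'}/(qq')} .
$$
Here we used the Cauchy--Schwarz inequality and $\sum_{k\ge1}\min\{\delta,1/(ka)\}^2\le2\delta/a$. So the variance of the remaining count is
$$
\ll\sum_{d\le X}d\,\Big(\sum_{q\le X,\ d|q}\sqrt{\delta_q/q}\Big)^2\le(1+\log X)\sum_{q\le X}\delta_q\sum_{d|q}1\ll_\ep X^\ep\,\Psi(X)^{2/3}.
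$$
This proves (\ref{init}). Since $X\le\lceil\Psi(Q)\rceil^{16}$, it also proves the proposition when $X=Q$.

Now let $P=\lceil\Psi(Q)\rceil$, $X=P^{16}<Q$, and $R'=(R_Q\setminus R_X)\cap\HH$. By (\ref{init}), it suffices to couple $\alpha$ and $\Lambda$ so that
\begin{equation}\label{same}
\#(\Lambda_\alpha\cap R')=\#(\Lambda\cap R')\quad\mbox{with probability }1-o(1).
\end{equation}

For irrational $\alpha$, the lattice $\Lambda_\alpha$ has exactly one reduced basis with $x'<X\le x$. It comes from two consecutive convergents of $\alpha$. A coprime pair $(x',x)$ and a sign of $y$ determine the numerator $p$ modulo $x$, and then
$$
d\alpha=\frac{d|y|}x=\frac{d\omega}{(x+\omega x')^2}.
$$
So the law of this basis is the one in Lemma \ref{l2}(a), with $\zeta(2)^{-1}dx'dx$ replaced by counting measure on coprime pairs.

Tile $[0,X)\times[X,PX)$ by squares of side $l=P^{12}$. By M\"obius inversion, each square contains
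$$
l^2/\zeta(2)+O(l\log P+PX)=(1+o(1))\,l^2/\zeta(2)
$$
coprime pairs. On each square, $(x+\omega x')^{-2}$ varies by a factor $1+O(l/X)$. Under Haar measure, the event $x\ge PX$ has probability $O(1/P)$. So the two laws of the triple (square, sign of $y$, $\omega$) are at total variation distance $o(1)$. We couple $\alpha$ and $\Lambda$ so that these triples agree with probability $1-o(1)$.

Suppose that they agree, and mark the coordinates in $\Lambda_\alpha$ by a tilde. Put $n=x+\omega x'$ and $\tilde n=\tilde x+\omega\tilde x'$. The second coordinates of the two bases are $\pm(-1,\omega)/n$ and $\pm(-1,\omega)/\tilde n$, with the same sign. The bases have the same determinant. Hence $\Lambda=\gamma\Lambda_\alpha$, where $\gamma$ has the form $(x,y)\mapsto(ax+by,\,y/a)$, with
$$
a=n/\tilde n=1+O(P^{-4}),\qquad |b|=\tilde n\,|x'-a\tilde x'|\ll PXl=P^{29}.
$$
A point $(x,y)\in R'$ has $x>X$ and $x|y|\le P$, so $|by|\ll P^{-2}x$. Thus $\gamma$ and $\gamma^{-1}$ multiply each coordinate of a point of $R'$ by $1+O(P^{-2})$.

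As $\psi$ is monotone, the symmetric difference of $R'$ and $\gamma R'$ therefore lies in the non-random set
$$
\bigcup_{Y\in\{X,Q\}}(1+\eta)R_Y\setminus(1-\eta)R_Y,
$$
where $\eta$ is a large constant times $P^{-2}$. This set has area $O(\eta\Psi)=O(1/P)$. By Lemma \ref{l1}, it contains no point of $\Lambda$ with probability $1-o(1)$. Since $\#(\Lambda_\alpha\cap R')=\#(\Lambda\cap\gamma R')$, we obtain (\ref{same}). \hfill$\Box$

\section{Proof of Proposition \ref{p3}}

For $j\in J$ we take $\varphi_j(\sigma)=F^*(j+\sigma)/F_j$. This agrees with the earlier definition on $[-1,1]$, so $\kappa_j$ is unchanged. As $Q\to\infty$, we have $\varphi_j\to1$ in $C^k[-5,5]$ for every $k$, uniformly in $j\in J$.

Let $u$ have coordinates $\vartheta=\theta(u)$ and $\sigma=s(u)$, so that $|u|\asymp\sqrt\vartheta\,e^{|\sigma|}$. Let $u'$ have coordinates $\vartheta'$ and $\sigma'$. Then $|\det(u,u')|$ equals $2\sqrt{\vartheta\vartheta'}\,|\sinh(\sigma'-\sigma)|$ in two quadrants, and $2\sqrt{\vartheta\vartheta'}\cosh(\sigma'-\sigma)$ in the other two. Hence
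\begin{equation}\label{ft}
\hat\kappa_j(u)=2\sum_{C\in\{\sinh,\cosh\}}\int w(\sigma')\int_0^{\varphi_j(\sigma')}\cos\big(4\pi\sqrt{\vartheta\vartheta'}\,C(\sigma'-\sigma)\big)\,d\vartheta'\,d\sigma' .
\end{equation}

Suppose that $C=\sinh$, or that $|\sigma|\ge2$. Substitute $\vartheta'=t^2\varphi_j(\sigma')$, $0<t<1$. On $[-1,1]$, the function $\sqrt{\vartheta\varphi_j(\sigma')}\,C(\sigma'-\sigma)$ of $\sigma'$ has first derivative of exact order $|u|$, and higher derivatives $O(|u|)$. After three integrations by parts in $\sigma'$, the corresponding term of (\ref{ft}) is
$$
\ll\int_0^1t\min\{1,(t|u|)^{-3}\}\,dt\ll|u|^{-2}.
$$

Suppose that $C=\cosh$ and $|\sigma|<2$. Integration in $\vartheta'$ turns the term into
$$
\frac1{\pi\sqrt\vartheta}\int\frac{w(\sigma')\sqrt{\varphi_j(\sigma')}}{\cosh(\sigma'-\sigma)}\,\sin\Big(4\pi\sqrt{\vartheta\varphi_j(\sigma')}\,\cosh(\sigma'-\sigma)\Big)\,d\sigma'+O(|u|^{-2}).
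$$
On $|\sigma'-\sigma|\le3$, the function $\sqrt{\varphi_j(\sigma')}\cosh(\sigma'-\sigma)$ is uniformly convex. Its minimum is attained at $\sigma+o(1)$, where its second derivative is $1+o(1)$. If $u$ and $v$ are related as in (\ref{scale}), then $2\sqrt\vartheta$ times the minimum value is $z(v)$, whatever $j$ is. The method of stationary phase (H\"ormander (1983), Theorem 7.7.5) now gives, for $|\sigma|<2$ and $|u|\ge1$,
\begin{equation}\label{sp}
\hat\kappa_j(u)=\frac{w(\sigma)+o(1)}{\sqrt2\,\pi}\,\vartheta^{-3/4}\sin\big(2\pi z(v)+\pi/4\big)+O(|u|^{-2}),
\end{equation}
where $o(1)$ is uniform as $Q\to\infty$. For $|\sigma|\ge2$ we have $w(\sigma)=0$ and $\hat\kappa_j(u)=O(|u|^{-2})$.

In particular $|\hat\kappa_j(u)|\ll|u|^{-3/2}$ for all $u$. By (\ref{scale}),
\begin{equation}\label{dom}
|\hat\chi_j(mv)|\ll m^{-3/2}F_j^{1/4}\theta^{-3/4}e^{-3|s-j|/2}.
\end{equation}
Summing over $m\ge1$ and $j\in J$, and using $F_j\ll f(L)$, we obtain the first assertion.

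Now let $v\in U_\ep$. By (\ref{dom}), the terms with $m>M$ or $|j-s|>M$ contribute to $h(v)$ an amount that tends to zero as $M\to\infty$, uniformly in $v$ and $Q$. For fixed $M$ and large $Q$, every $j$ with $|j-s|\le M$ belongs to $J$, and uniformly
$$
F_j\sim F^*(s)\sim(s/L)^\beta f(L).
$$

If $\lambda=\infty$, then $\vartheta=F_j\theta\to\infty$. Since $z(mv)=mz(v)$, (\ref{sp}) gives
$$
\frac{\hat\chi_j(mv)}A=\frac{(s/L)^{\beta/4}}{(L\theta)^{3/4}}\cdot\frac{w(s-j)}{\sqrt2\,\pi}\cdot\frac{\sin(2\pi mz(v)+\pi/4)}{m^{3/2}}+o(1).
$$
Summing over $j$ and $m$ yields $\Gamma_\infty$.

If $\lambda<\infty$, then $k=4\pi m\sqrt{F^*(s)\theta}$ stays in a compact subset of $(0,\infty)$ for fixed $m$. Since $\varphi_j\to1$, (\ref{ft}) gives
$$
\sum_{|j-s|\le M}\frac{\hat\chi_j(mv)}{F^*(s)}=2\sum_C\int_0^1\!\!\int W_M(\sigma')\cos\big(k\sqrt{\vartheta'}\,C(\sigma')\big)\,d\sigma'\,d\vartheta'+o(1),
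$$
where $W_M(\sigma')=\sum_{|j-s|\le M}w(\sigma'+s-j)$. This function equals 1 on $[1-M,M-1]$, has compact support, and has total variation bounded independently of $M$. We use the classical integrals (Watson (1944), Chapter VI)
$$
\int_{-\infty}^\infty\cos(x\sinh\sigma)\,d\sigma=2K_0(x),\qquad\int_{-\infty}^\infty\cos(x\cosh\sigma)\,d\sigma=-\pi Y_0(x).
$$
By integration by parts, inserting $W_M$ changes each of them by $O(\log(1+x^{-1}e^{-M}))$. With $x=k\sqrt{\vartheta'}$, the integral of this error over $0<\vartheta'<1$ tends to zero as $M\to\infty$, uniformly. So the main term tends to
$$
2\int_0^1(2K_0-\pi Y_0)(k\sqrt{\vartheta'})\,d\vartheta'=\frac{4\pi}k\,V(k).
$$
Here we used $\int_0^kxK_0(x)\,dx=1-kK_1(k)$ and $\int_0^kxY_0(x)\,dx=kY_1(k)+2/\pi$. Summing over $m$, we find
$$
h(v)=\frac1L\sqrt{\frac{F^*(s)}\theta}\,\sum_{m\ge1}\frac{V\big(4\pi m\sqrt{F^*(s)\theta}\big)}m+o(1).
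$$
Since $F^*(s)\sim\lambda s$, this is $\Gamma_\lambda(s/L,L\theta,z)+o(1)$, as required. \hfill$\Box$

\bigskip
\begin{center}{\large\bf REFERENCES}\end{center}
\begingroup
\parindent=0pt \parskip=4pt
\everypar{\hangindent=20pt}

Athreya, J. S. and Margulis, G. A. (2009). Logarithm laws for unipotent flows, I. {\it J. Mod. Dyn.} {\bf 3}, 359--378.

Bj\"orklund, M., Fregoli, R. and Gorodnik, A. (2026). Central limit theorems in multiplicative Diophantine approximation. arXiv:2601.13726.

Bj\"orklund, M. and Gorodnik, A. (2019). Central limit theorems for Diophantine approximants. {\it Math. Ann.} {\bf 374}, 1371--1437.

Dolgopyat, D. and Fayad, B. (2020). Deviations of ergodic sums for toral translations II. Boxes. {\it Publ. Math. IH\'ES} {\bf 132}, 293--352.

Dolgopyat, D., Fayad, B. and Vinogradov, I. (2017). Central limit theorems for simultaneous Diophantine approximations. {\it J. \'Ec. polytech. Math.} {\bf 4}, 1--35.

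Erd\H os, P. (1959). Some results on diophantine approximation. {\it Acta Arith.} {\bf 5}, 359--369.

Fuchs, M. (2003). On a problem of W. J. LeVeque concerning metric diophantine approximation. {\it Trans. Amer. Math. Soc.} {\bf 355}, 1787--1801.

Gordin, M. I. (1969). The central limit theorem for stationary processes. {\it Soviet Math. Dokl.} {\bf 10}, 1174--1176.

Hauke, M. (2025). A century of metric Diophantine approximation and half a decade since Koukoulopoulos--Maynard. arXiv:2505.08901.

Heath-Brown, D. R. (1992). The distribution and moments of the error term in the Dirichlet divisor problem. {\it Acta Arith.} {\bf 60}, 389--415.

H\"ormander, L. (1983). {\it The Analysis of Linear Partial Differential Operators I.} Springer, Berlin.

Kelmer, D. and Yu, S. (2021). The second moment of the Siegel transform in the space of symplectic lattices. {\it Int. Math. Res. Not.} {\bf 2021}, 5825--5859. arXiv:1802.09645.

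Kesten, H. (1960). Uniform distribution mod 1. {\it Ann. of Math.} {\bf 71}, 445--471.

LeVeque, W. J. (1958). On the frequency of small fractional parts in certain real sequences. {\it Trans. Amer. Math. Soc.} {\bf 87}, 237--261.

LeVeque, W. J. (1960). On the frequency of small fractional parts in certain real sequences. II. {\it Trans. Amer. Math. Soc.} {\bf 94}, 130--149.

McLeish, D. L. (1974). Dependent central limit theorems and invariance principles. {\it Ann. Probab.} {\bf 2}, 620--628.

Philipp, W. (1971). Mixing sequences of random variables and probabilistic number theory. {\it Mem. Amer. Math. Soc.} {\bf 114}.

Samur, J. D. (1991). A functional central limit theorem in Diophantine approximation. {\it Proc. Amer. Math. Soc.} {\bf 111}, 901--911.

Schmidt, W. M. (1960). A metrical theorem in diophantine approximation. {\it Canad. J. Math.} {\bf 12}, 619--631.

Siegel, C. L. (1945). A mean value theorem in geometry of numbers. {\it Ann. of Math.} {\bf 46}, 340--347.

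Watson, G. N. (1944). {\it A Treatise on the Theory of Bessel Functions}, 2nd ed. Cambridge University Press.

\endgroup
\end{document}
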